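# Noise growth in BFV homomorphic encryption without heuristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noise of the Brakerski/Fan–Vercauteren (BFV) scheme at large multiplicative depth. Existing average-case analyses assume that evaluated ciphertexts are uniform and that their noise is Gaussian, and the second assumption is disputed. We settle both questions asymptotically for repeated squaring in the unmodified scheme with a small decomposition base, using no hardness assumption. In ring dimension $n$, the noise is Gaussian below depth $\ln n/(2-\gamma)$, where $\gamma$ is Euler's constant, and is not Gaussian above that depth. We also give matching upper and lower bounds on the modulus needed to keep the probability of noise overflow below a given $\delta$. Under Ring-LWE, the upper bound extends to general circuits whose operands are rerandomized.

## 1 Introduction

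A homomorphic ciphertext carries noise that grows with every multiplication, and the ciphertext modulus must be large enough to hold it. A modulus that is too large costs both time and security. A modulus that is too small causes decryption errors, which can be turned into key recovery attacks [CCP+24, CSBB24].

For the widely used BFV scheme [Bra12, FV12], what is proved is far from what is believed. With plaintext modulus $t$, the proved bounds lose a factor of order $tn^2$ per level. Average-case estimates predict a factor close to $tn$. They treat the output of a deterministic algorithm as fresh randomness, compute a variance, and then apply a Gaussian tail bound [BMCM23]. Gao and Zheng [GZ25] challenged this method with evidence that the noise has heavy tails. This leaves a basic question: *when is the noise Gaussian, and how large must the modulus really be?*

We answer this question for the simplest circuit of depth $L$, which squares one ciphertext $L$ times. We then show that, with rerandomization, no other arrangement of multiplications is substantially worse.

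### 1.1 Our Results

Let $q$ be the ciphertext modulus and $\sigma^2$ the variance of the errors. Put
$$G=\tfrac{\sqrt2}{3}\,tn,\qquad L_c=\frac{\ln n}{2-\gamma}.$$
The first three theorems concern repeated squaring and are unconditional. They require the base used in relinearization to be small; see (2) and (3) below. The *mask* of a ciphertext is the component that is multiplied by the secret key.

**Theorem 1.1 (Informal).** *The masks of the successive squares are, up to a tiny displacement, independent, uniform, and independent of the secret key.*

**Theorem 1.2 (Informal).** *If $L\le(1-\varepsilon)L_c$, a noise coefficient divided by $\sigma G^L\sqrt{L!}/q$ is asymptotically standard normal. If $L\ge(1+\varepsilon)L_c$, no rescaling makes it so.*

Let $\psi=\Gamma'/\Gamma$, and define
$$J(\theta)=\theta+\theta\psi(1+\theta)-\ln\Gamma(1+\theta),\qquad \rho(\theta)=L\theta e^{\psi(1+\theta)}.$$
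Given $\delta\le1/2$, put $K=\ln(n/\delta)$. Let $\theta$ solve $LJ(\theta)=K$, write $\rho=\rho(\theta)$, and set
$$Q=\begin{cases}\max\{L!,\ \rho^L/n\}&L\le L_c,\\ \rho^L/n&L>L_c,\end{cases}\qquad\qquad q^*=2t\sigma G^L\sqrt Q.$$

**Theorem 1.3 (Informal).** *The modulus needed for the noise to overflow with probability at most $\delta$ is $q^*$, up to a factor $K^2(1+o(1))^L$ in either direction.*

**Theorem 1.4 (Informal).** *Assume Ring-LWE, let $L\le K$, and add an encryption of zero to every operand of a multiplication. For any circuit of multiplicative depth $L$ and additive fan-in $w$, a modulus of $t\cdot\mathrm{poly}(n,w)\cdot((1+o(1))wG\sqrt\rho)^L$ gives overflow probability at most $\delta$ per operand or output, plus a negligible term.*

### 1.2 Consequences for parameter selection

We have $\rho=\Theta(K+K^2/L)$. So for polylogarithmic $L$ and $K$, the provable loss per level drops to $\tilde O(tn)$.

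Estimates based on the variance can err in either direction. For constant $\delta$ and $L\gg\ln n$, the true loss per level is
$$(1+o(1))\,G\sqrt{e^{-\gamma}\ln n}\approx0.353\,tn\sqrt{\ln n},$$
whereas the variance suggests the larger value $G\sqrt{L/e}$. For $L=\Theta(\log n)$, on the other hand, even a margin of polynomially many standard deviations leaves an inverse polynomial probability of overflow (Corollary 7.2).

### 1.3 Our Techniques

Evaluation is deterministic and reuses one relinearization key. We view this key as a random linear form that the evaluator queries adaptively. Given the past, each new mask is uniform on a coset of some ideal. A counting argument shows that the ideal contains a short nonzero element. The coset is then a fine net, however $q$ factors.

Squaring multiplies the noise by the secret key and the current mask, up to small perturbations. This is a perturbed power iteration whose eigenbasis is the Fourier basis. We control the perturbations in each Fourier coordinate separately. To pass from Euclidean to entrywise bounds we use independent symmetric randomness, as Hardt and Roth [HR13] did for noisy power iteration. Their randomness consists of signs in the eigenbasis, and ours is the last mask.

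The squared norm of the noise is then a sum of $n/2$ nearly independent terms. As in the random energy model [Der81, BBM05], such a sum obeys the law of large numbers only up to a critical point.

### 1.4 Related Work

Worst-case noise bounds appear in [FV12] and are refined in [KPZ21, GY24]. Concentration of the Fourier coefficients of the key improves their factor $tn^2$ to $\tilde O(tn^{3/2})$. Going further requires information about the masks. The canonical embedding estimates of [GHS12, CLP20] supply this information heuristically.

Murphy and Player [MP24] develop central limit arguments for Ring-LWE noise. Biasioli, Marcolla, Calderini and Mono [BMCM23] give an average-case analysis of BFV that accounts for the powers of the secret key. Closest to our work, Gao and Zheng [GZ25] compute the variance and kurtosis of products of random polynomials and observe underestimates experimentally. The factor $L!$ in the variance of an $L$-th power is due to them and to [BMMU25]. The latter paper also argues that modulus switching restores Gaussian behavior in the BGV scheme. To our knowledge, no earlier work proves equidistribution of the masks, locates the threshold, or determines the tail.

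## 2 Preliminaries

Throughout, $n$ is a sufficiently large power of two, and limits are taken as $n\to\infty$. The constants $C,c>0$ depend only on the error distribution and on $\varepsilon$. We put $N=n/2$ and $\omega=n^{-1/10}$.

Let $R=\mathbb Z[X]/(X^n+1)$ and $R_{\mathbb R}=R\otimes\mathbb R$. Norms refer to coefficient vectors, and $f[i]$ is the $i$-th coefficient of $f$. Choose roots $\zeta_1,\dots,\zeta_N$ of $X^n+1$, one from each conjugate pair. The $j$-th *slot* of $f$ is $\hat f_j=f(\zeta_j)$. We use
$$\|f\|_2^2=\frac1N\sum_j|\hat f_j|^2,\qquad \|f\|_\infty\le\max_j|\hat f_j|\le\|f\|_1,\qquad\|fh\|_\infty\le\|f\|_2\|h\|_2.$$

### 2.1 The scheme

We use the scheme of [FV12] with its first relinearization method, and divide all ciphertexts by $q$. The key $s$ has independent uniform coefficients in $\{-1,0,1\}$. Error polynomials have independent coefficients from a fixed bounded symmetric distribution on $\mathbb Z$ with variance $\sigma^2>0$.

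Elements of $R_{\mathbb R}/R$ are represented with coefficients in $[-\frac12,\frac12)$. A ciphertext is a pair $(b,a)$ of elements of $q^{-1}R/R$, and $a$ is its mask. It encrypts $m$ with noise $v$ if
$$\varphi:=b+as\equiv m/t+v\pmod R.$$
The noise *overflows* if $\|v\|_\infty\ge1/(2t)$. Without overflow, decryption is correct.

Fix a base $T\ge2$ and let $\ell=\lceil\log_Tq\rceil$. The relinearization key consists of uniform $\alpha_0,\dots,\alpha_{\ell-1}\in q^{-1}R/R$ and
$$\beta_i=-\alpha_is+(T^is^2+e_i)/q,$$
where the $e_i$ are errors. To multiply $(b,a)$ by $(b',a')$:

1. Round $tbb'$, $t(ab'+a'b)$ and $taa'$ to $d_0,d_1,d_2\in q^{-1}R$, with rounding errors $r_0,r_1,r_2$.
2. Let $x\in R^\ell$ be the base-$T$ digits of $qd_2\bmod q$.
3. Output $(d_0+\langle\beta,x\rangle,\ d_1+\langle\alpha,x\rangle)$ modulo $R$.

Since $t(\varphi-v)(\varphi'-v')\equiv mm'/t$, the output encrypts $mm'$ with noise
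$$t(\varphi v'+\varphi'v-vv')+\eta,\qquad \eta=r_0+r_1s+r_2s^2+q^{-1}\sum_ix_ie_i.\tag{1}$$
The noise of a product always means expression (1), without reduction modulo $R$.

**Repeated squaring.** Fix $m\in R$ with $qm/t\in R$; any $m$ qualifies if $t\mid q$. Let $(b_0,a_0)$ be a secret-key encryption of $m$, so $a_0$ is uniform and $v_0=e/q$ for an error $e$. Let $(b_{l+1},a_{l+1})$ be the square of $(b_l,a_l)$, with noise $v_{l+1}$. Except in Section 6.1, we assume
$$1\le L\le n^{1/100},\qquad t\ge n,\qquad \ell T\le\sqrt n,\tag{2}$$
$$q\ge(t\ell n^4)^4\,T^{21L}.\tag{3}$$
The usual choice $t\equiv1\pmod{2n}$ satisfies $t\ge n$. Given (2), if $T\le n^{1/25}$ and $L\ge22$, then (3) holds for all $q\ge(tn/4)^L$. This range includes both sides of the threshold $q^*$.

### 2.2 The Gaussian model

Let $g_0,\dots,g_L$ be independent standard complex Gaussians, so each $|g_i|^2$ is exponential with mean one. Put
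$$Y=|g_0|^{2L}\prod_{i=1}^L|g_i|^2,\qquad\text{so that}\qquad\mathbb EY^\theta=\Gamma(1+\theta L)\,\Gamma(1+\theta)^L.$$
Define $Y^\pm$ by replacing each $|g_i|$ with $\max\{|g_i|\pm2\omega,0\}$. Appendix A collects the estimates we need for these variables.

We have $J'(\theta)=\theta\,(\ln\rho)'(\theta)=1+\theta\psi'(1+\theta)\in[1,2]$. Hence $LJ(\theta)=K$ implies $K/2\le\theta L\le K$. Also $J(1)=2-\gamma$ and $\rho(1)=Le^{1-\gamma}$. By Stirling's formula, for $\theta\ge1$,
$$\rho(\theta)^L/n\ \ge\ L!\,e^{(2-\gamma)(L-L_c)}/(e\sqrt L).\tag{4}$$

## 3 Equidistribution of the Masks

Let $\mathcal F_l$ be generated by $s$, $e$, the $e_i$, and $a_0,\dots,a_l$. Thus $\mathcal F_{-1}$ contains only the key and the errors.

**Theorem 3.1.** *The noise $v_l$ is $\mathcal F_{l-1}$-measurable. Moreover, on an enlarged probability space there are $u_0,\dots,u_{L-1}$ such that:*

1. *Given $\mathcal F_{l-1}$ and $u_0,\dots,u_{l-1}$, the element $u_l$ is uniform on $R_{\mathbb R}/R$.*
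2. *With probability at least $1-L2^{-n}$, for all $l<L$, every coefficient of $a_l-u_l$ is within $n^{-14}$ of an integer.*

*Proof.* Let $x^{(l)}$ and $d_1^{(l)}$ be the values computed when squaring $(b_l,a_l)$. The element $b_l$ is determined by $a_l$, $s$ and $v_l$. By induction and (1), $b_l$, $x^{(l)}$, $d_1^{(l)}$ and $v_{l+1}$ are therefore $\mathcal F_l$-measurable.

It follows that conditioning on $\mathcal F_l$ imposes on $\alpha$ exactly the equations $\langle\alpha,x^{(i)}\rangle\equiv a_{i+1}-d_1^{(i)}$ for $i<l$. So $q\alpha$ is conditionally uniform, modulo $q$, on a coset of
$$\Lambda_l=\{y\in R^\ell:\ \langle y,x^{(i)}\rangle\in qR\text{ for all }i<l\}.$$
Consequently $qa_{l+1}$ is conditionally uniform, modulo $q$, on a coset of the ideal
$$I_{l+1}=\langle\Lambda_l,x^{(l)}\rangle+qR.$$
Put $I_0=R$. Call an ideal *good* if it has a nonzero element of $\ell_\infty$-norm at most $H=n\ell T^{4L+1}$.

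Condition on $\mathcal F_{l-1}$, which fixes $\Lambda_l$ and $I_l$, and suppose that $I_l$ is good. We bound the probability that $I_{l+1}$ is not good.

*Few digit vectors are bad.* Take any set of more than $\ell/4$ coordinates. More than $q^{nL}$ vectors in $R^\ell$ are supported on this set and have coefficients in $\{0,\dots,T^{4L}\}$. Two of them agree modulo $\Lambda_l$, whose index is at most $q^{nl}$. So the set supports a nonzero vector of $\Lambda_l$ with $\ell_\infty$-norm at most $T^{4L}$.

Let $V$ be the span of all vectors of $\Lambda_l$ with norm at most $T^{4L}$, over the fraction field of $R$. Choose $\dim V$ coordinates onto which $V$ projects injectively. The remaining coordinates support no nonzero vector of $V$, so $\dim V\ge3\ell/4$.

If $x^{(l)}\notin V^\perp$, then one of these short vectors $y$ has $\langle y,x^{(l)}\rangle\ne0$, and $I_{l+1}$ is good. A vector in $V^\perp$ is determined by a fixed set of at most $\ell/4$ coordinates. Hence $V^\perp$ contains at most $T^{n\ell/4}\le(qT)^{n/4}$ digit vectors.

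*Few masks give the same digits.* Write $f=qa_l$. The digits determine $\lfloor tf^2/q\rceil$ modulo $q$, which leaves at most $(tn)^n$ possibilities for this integer polynomial. If $f$ and $h$ give the same polynomial, then $\|f^2-h^2\|_\infty\le q$. In every slot, one of $|\hat f_j\pm\hat h_j|$ is then at most $\sqrt{nq}$.

Fix $h$ and one of the $2^N$ sign patterns. The corresponding polynomials $f$ form a set of $\ell_\infty$-diameter at most $2\sqrt{nq}$. So each digit vector comes from at most $(5tn^{3/2}\sqrt q)^n$ masks.

*No mask is likely.* The index of $I_l$ in $R$ is at most the algebraic norm of its short element, which is at most $(nH)^n$. Thus each mask has conditional probability at most $(nH/q)^n$.

Multiplying the three bounds and using (3), the probability that $I_{l+1}$ is not good is at most
$$\big(5t\ell n^{7/2}\,T^{4L+5/4}\,q^{-1/4}\big)^n\le2^{-n}.$$

Finally, use fresh randomness to choose $\Delta_l$ uniformly from a fundamental domain of the lattice $I_l$, and put $u_l=a_l+\Delta_l/q\bmod R$. This gives item 1. If $I_l$ is good, the rotations of its short element span a sublattice of full rank (compare [LM06]). We can then choose the domain inside $[-nH,nH]^n$. Since $nH/q\le n^{-14}$, item 2 follows. ∎

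## 4 Noise Growth as Power Iteration

Fix $K$ with $\ln n\le K\le n^{1/100}$. Let
$$u_l'=-u_ls+m^{2^l}/t+v_l\bmod R.$$
Multiplication by $s\ne0$ preserves the uniform measure on the torus. So $u_l'$, like $u_l$, is uniform given the past. We abbreviate $u=u_{L-1}$, $u'=u'_{L-1}$ and $v=v_{L-1}$.

**Lemma 4.1.** *With probability at least $1-e^{-K}$, the following event $\mathcal G$ holds.*

1. *All slots of $s$, the $e_i$ and the $u_l'$ have modulus at most $C\sqrt{nK}$.*
2. *For all $l<L$, both $\|a_l-u_l\|_1$ and $\|b_l-u_l'\|_1$ are at most $2K$.*
3. *$\|usv\|_\infty\le C\sqrt K\|sv\|_2$ and $\|u'v\|_\infty\le C\sqrt K\|v\|_2$.*

*In addition, $\|a_{L-1}-u\|_1\le n^{-13}$ with probability $1-o(1)$.*

*Proof.* Discard the event $s=0$ and the exceptional event of Theorem 3.1. Items 1 and 3 follow from Hoeffding's inequality and a union bound.

Modulo 1, the coefficients of the differences in item 2 are at most $n^{-13}$. The representatives can differ by more only where a coefficient of $u_l$ or $u_l'$ lies within $n^{-13}$ of $\pm\frac12$. A uniform element has more than $K$ such coefficients with probability at most $(2n^{-12})^K$. With probability $1-o(1)$ it has none, which gives the last claim. ∎

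Normalize the slots as follows, omitting the index $j$:
$$S=\frac{\hat s}{\sqrt{2n/3}},\qquad W=\frac{\hat e}{\sigma\sqrt n},\qquad A_l=\frac{\hat u_l}{\sqrt{n/12}},\qquad y_l=\frac{q\hat v_l}{\sigma\sqrt n\,G^l}.$$
The unperturbed iterate and its majorant are
$$z_l=W\prod_{i<l}(A_iS),\qquad \tilde z_l=(|W|+\omega)\prod_{i<l}(|A_i|+\omega)(|S|+\omega).$$

**Lemma 4.2.** *Let $l\le L$. On $\mathcal G$, if none of $v_0,\dots,v_{l-1}$ overflows, then $|y_l-z_l|\le\tilde z_l-|z_l|$ in every slot.*

*Proof.* By (1), $y_{l+1}=(A_lS+\xi)y_l+\xi'$, where
$$\xi=\frac{2t\hat b_l+2t(\hat a_l-\hat u_l)\hat s-t\hat v_l}{G},\qquad\xi'=\frac{q\hat\eta}{\sigma\sqrt n\,G^{l+1}}.$$
If $v_l$ does not overflow, then $|\hat v_l|\le n/(2t)\le1$. Hence $|\xi|\le CK^{3/2}/\sqrt n\le\omega^2/2$.

By (2) we have $q|\hat\eta|\le Cn^2K$ and $G\ge n^2/3$. Since $\tilde z_l\ge\omega^{2l+1}$, this gives $|\xi'|\le n^{-1/3}G^{-l}\le\omega^2\tilde z_l/2$.

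Now $y_0=z_0$, and inductively
$$|y_{l+1}-z_{l+1}|\le|A_lS|(\tilde z_l-|z_l|)+\omega^2\tilde z_l\le\tilde z_{l+1}-|z_{l+1}|.\qquad∎$$

Define
$$Y_j=|S_jz_{L-1,j}|^2,\qquad\tilde Y_j=(|S_j|+\omega)^2\tilde z_{L-1,j}^2,\qquad D=\sigma G^L/q.$$
Let $Z$ and $\tilde Z$ be the averages of $Y_j$ and $\tilde Y_j$ over the $N$ slots. These depend only on the $L+1$ independent polynomials $s,e,u_0,\dots,u_{L-2}$. Under the Gaussian coupling of Lemma A.1, we have $Y^-\le Y_j\le\tilde Y_j\le Y^+$.

**Lemma 4.3.** *Under the hypotheses of Lemma 4.2, $\|v_l\|_\infty\le CKD\sqrt{\tilde Z}$. For $l=L$ we also have*
$$\|v_L-2tusv\|_\infty\le C\big(\|a_{L-1}-u\|_1+n^{-1/4}\big)D\sqrt{\tilde Z}.\tag{5}$$

*Proof.* Since $G\omega^2\ge1$, the quantity $G^l\tilde z_l$ increases with $l$. For $l<L$, Lemma 4.2 and Parseval's identity therefore give
$$t\|v_l\|_2\le\frac{t\sqrt n}{G\omega}D\sqrt{\tilde Z}\le Cn^{-2/5}D\sqrt{\tilde Z}.$$
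This proves the claim for $l<L$.

Now let $l=L$. In the same way, $t\|sv\|_2\le\sqrt3\,D\sqrt{\tilde Z}$. Write
$$v_L-2tusv=2t(a_{L-1}-u)sv+2tu'v+2t(b_{L-1}-u')v-tv^2+\eta.$$
The first term gives the first term of (5). The next three have norm at most $CKt\|v\|_2$, by Lemma 4.1 and $\|v\|_2\le1$. For the last, $q\|\eta\|_\infty\le Cn^{3/2}K$, while $qD\sqrt{\tilde Z}\ge\sigma(G\omega^2)^L\ge cn^{9/5}$. This proves (5). Items 2 and 3 of Lemma 4.1 then give the bound on $\|v_L\|_\infty$. ∎

Call a slot *regular* if $|S|,|W|,|A_0|,\dots,|A_{L-2}|$ are all at least $\sqrt\omega$ in that slot.

**Lemma 4.4.** *With probability $1-o(1)$, the irregular slots contribute an $o(1)$ fraction of $\tilde Z$, and $Z=(1-o(1))\tilde Z$.*

*Proof.* Fix one of the $L+1$ polynomials and let $X_j$ be its normalized slots. Write $\tilde Y_j=h_j(|X_j|+\omega)^p$, where $p\ge2$ and the weights $h_j$ are independent of this polynomial.

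By Lemma A.1, $\mathbb P\{|X_j|<\omega^{1/4}\}\le2\sqrt\omega$. By Markov's inequality, with probability at least $1-4\sqrt\omega$ the slots with $|X_j|\ge\omega^{1/4}$ carry half of $\sum_jh_j$. In that case the slots with $|X_j|<\sqrt\omega$ contribute at most a fraction $2(2\omega^{1/4})^p\le8\sqrt\omega$ of $\tilde Z$.

Sum over the polynomials and use $L\sqrt\omega\to0$. In a regular slot, $\tilde Y_j\le(1+\sqrt\omega)^{4L}Y_j$. ∎

The next lemma says that, at every depth, a noise coefficient is a Gaussian with a random scale.

**Lemma 4.5.** *For each index $i$ there is a random variable $g$ whose conditional law given $Z$ converges in probability to $N(0,1)$, such that the following holds outside an event of probability $o(1)$. If none of $v_0,\dots,v_{L-1}$ overflows, then*
$$v_L[i]=D\sqrt Z\,(g+o(1)).$$

*Proof.* Take $K=\ln n$. Let $f=q^{-1}e\prod_{l<L-1}(2tsu_l)$, so that $t\|sf\|_2=\sqrt3D\sqrt Z$. Put
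$$g=\frac{2t(usf)[i]}{D\sqrt Z}.$$
Given the past, $g$ is a linear form of variance one in the independent uniform coefficients of $u$. By the Berry–Esseen theorem, it is asymptotically normal provided that $\|sf\|_\infty=o(\|sf\|_2)$.

To check this, write $sf=eh$ with $h$ independent of $e$. Hoeffding's inequality gives $\|eh\|_\infty\le C\sqrt{\ln n}\,\|h\|_2$. The Markov argument of Lemma 4.4 gives $\|eh\|_2^2\ge\sigma^2n\sqrt\omega\,\|h\|_2^2/2$. Both hold with probability $1-o(1)$, as required.

Given the past, the coefficient $2t(us(v-f))[i]$ has mean zero and variance $t^2\|s(v-f)\|_2^2/3$. On $\mathcal G$ and without overflow, Lemma 4.2 bounds this variance by $D^2(\tilde Z-Z)$. By Lemma 4.4, that is $o(D^2Z)$. Chebyshev's inequality, (5) and the last claim of Lemma 4.1 finish the proof. ∎

## 5 The Gaussian Threshold

It remains to decide when $Z$ concentrates. Fix $\varepsilon>0$.

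**Lemma 5.1.** *If $L\le(1-\varepsilon)L_c$, then $Z/L!\to1$ in probability.*

*Proof.* For $1\le\theta\le2$, Stirling's formula gives
$$\mathbb E(Y/L!)^\theta\le C\sqrt L\,\exp\big(L(\theta\ln\theta+\ln\Gamma(1+\theta))\big).$$
The function $\theta\ln\theta+\ln\Gamma(1+\theta)$ vanishes at $1$ and has derivative $2-\gamma$ there. So for a fixed $\theta>1$ close enough to $1$, we have $\mathbb E(Y/L!)^\theta\le N^{\theta-1}n^{-c}$.

Let $X_j=\min\{Y_j/L!,\ N/\ln n\}$. By this moment bound and Lemmas A.1 and A.3(1), no term is truncated with probability $1-o(1)$, and $\mathbb EX_j=1+o(1)$. Coupling two slots gives $\mathbb EX_jX_k\le1+o(1)$ for $j\ne k$. Also $\mathbb EX_j^2\le2N/\ln n$. Hence the average of the $X_j$ tends to $1$ in mean square. ∎

**Lemma 5.2.** *If $L\ge(1+\varepsilon)L_c$, there are numbers $x_n>0$ with $\mathbb P\{Z\le x_n\}\ge c$ and $\mathbb P\{Z\ge2x_n\}\ge c$.*

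*Proof.* The variable $\ln Y$ is a sum of independent variables with log-concave densities. So $F(y)=-\ln\mathbb P\{\ln Y>y\}$ is convex and increasing.

Fix $\theta_1<\theta_2<1$ with $J(\theta_1)>J(1)/(1+\varepsilon)$. Put $p_1=L\ln\rho(\theta_1)$ and $p_2=L\ln\rho(\theta_2)-3\sqrt L$. By Lemma A.3,
$$F(p_1)\ge LJ(\theta_1)-o(L)\ge\ln n+cL,\qquad F(p_2)\le LJ(\theta_2)+o(L).$$
Since $J'=\theta(\ln\rho)'$, the slope of $F$ between $p_1$ and $p_2$ is at most $\theta_2+o(1)$. By convexity, $F'\le\chi:=(1+\theta_2)/2<1$ to the left of $p_1$.

Define $x$ by $\mathbb P\{Y>x\}=1/(4N)$. Then $p_1-\ln x\to\infty$. So $4N\,\mathbb P\{Y>rx\}$ is at most $r^{-\chi}$ for $r\le1$, and at least $r^{-\chi}$ for each fixed $r\ge1$. In particular,
$$N\,\mathbb E\min\{Y,x\}\le\frac{x}{4(1-\chi)}.$$

Under the coupling of Lemma A.1, a regular slot has $Y_j\le2Y$. By a union bound and Markov's inequality, with probability at least $1/2-o(1)$ no regular slot has $Y_j>2x$, and the regular slots sum to at most $2x/(1-\chi)$. By Lemma 4.4, $NZ\le3x/(1-\chi)$ with probability at least $1/2-o(1)$.

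For the other direction, consider the event that $Y\ge12x/(1-\chi)$ and all $|g_i|\ge2\sqrt\omega$. Both conditions are increasing in the $|g_i|$, so by Harris's inequality this event has probability at least $c/N$. By Lemma A.2, with probability at least a constant, some slot has $Y_j\ge6x/(1-\chi)$. Take $x_n=3x/((1-\chi)N)$. ∎

**Theorem 5.3.** *Assume (2) and (3), and suppose that the probability of overflow tends to zero. Fix an index $i$.*

1. *If $L\le(1-\varepsilon)L_c$, then $v_L[i]/(D\sqrt{L!})$ converges in law to $N(0,1)$.*
2. *If $L\ge(1+\varepsilon)L_c$, there are no numbers $c_n>0$ for which $v_L[i]/c_n$ converges in law to $N(0,1)$.*

*Proof.* Item 1 follows from Lemmas 4.5 and 5.1.

For item 2, suppose that such $c_n$ exist. By Lemma 4.5, the variables $D\sqrt Z/c_n$ are tight. Any subsequential limit $U$, multiplied by an independent standard normal, is standard normal. Thus $\mathbb Ee^{-x^2U^2/2}=e^{-x^2/2}$ for all $x$, which forces $U=1$. This contradicts Lemma 5.2. ∎

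## 6 Upper Bounds on the Modulus

From now on $K$, $\theta$, $\rho$, $Q$ and $q^*$ are as in Section 1.1, with $\delta\le1/2$ and $K\le n^{1/100}$. Note that $e^{-K}=\delta/n$ and $D\sqrt Q=q^*/(2tq)$.

**Theorem 6.1.** *Assume (2) and (3), and fix $\varepsilon>0$. If $q\ge K^2(1+\varepsilon)^Lq^*$, then with probability at least $1-\delta$ none of $v_0,\dots,v_L$ overflows.*

*Proof.* Let $\lambda=K^{1/\theta}\le K^{2L/K}=e^{o(L)}$ and $P=\lambda\rho^L$. By Lemma A.3,
$$\mathbb E(Y^+/P)^\theta\le Ce^{-K}/\sqrt K.$$
So by Lemma A.1, all $\tilde Y_j$ are at most $P$ except with probability $\delta/2$.

Put $X_j=\min\{\tilde Y_j/P,1\}$, $\mu=N\,\mathbb E\min\{Y^+/P,1\}$ and $k=\lceil K\rceil$. Expand $(\sum_jX_j)^k$ and apply Lemma A.1 to each monomial. Choosing a new index contributes at most $\mu$ in total, and repeating an earlier one contributes at most $k$. Hence
$$\mathbb E\Big(\sum_jX_j\Big)^k\le(\mu+k)^k+N^ke^{-n^{1/5}}\le2(\mu+k)^k.$$
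Thus $\sum_jX_j\le3(\mu+k)$ except with probability $2e^{-K}$.

If $\theta\le1$, then $\mu\le N\,\mathbb E(Y^+/P)^\theta\le1$. If $\theta>1$, then $\mu P\le2N\,L!$ and $L\le K$. In that case $L!\le C\sqrt K\,Q$, by the definition of $Q$ when $L\le L_c$ and by (4) otherwise. In all cases $\tilde Z\le CK\lambda Q$.

On $\mathcal G$, Lemma 4.3 and induction on $l$ now give
$$\|v_l\|_\infty\le CK^{3/2}\sqrt\lambda\,D\sqrt Q<\frac1{2t}.$$
The excluded events have total probability at most $\delta/2+3\delta/n\le\delta$. ∎

### 6.1 General circuits

In this subsection we drop (2) and (3) and allow any $t\ge2$. The public key is $(p_0,p_1)$, where $p_1$ is uniform in $q^{-1}R/R$ and $p_0=-p_1s+e/q$. An encryption of zero is $(p_0r+e'/q,\ p_1r+e''/q)$, with $r$ ternary and $e',e''$ errors. An input $m$ is encrypted by adding $\lfloor qm/t\rceil/q$ to the first component.

Consider a circuit of multiplicative depth at most $L$. Each output, and each operand of a multiplication, is a signed sum of at most $w$ inputs or earlier products. Let $M$ be the total number of operands and outputs. At each multiplication, the evaluator first adds a fresh encryption of zero to each of the two operands.

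Let $\mathrm{Adv}$ bound the advantage of distinguishing $(p_1,\ p_1r+e''/q)$ from uniform in time polynomial in $n$, $\log q$ and the size of the circuit. This is the Ring-LWE problem on which the public key already relies.

**Theorem 6.2.** *Let $1\le L\le K$ and fix $\varepsilon>0$. If*
$$q\ge tw\ell Tn^4\big((1+\varepsilon)wG\sqrt\rho\big)^L,$$
*then the probability that some operand or output overflows is at most $M(\delta+\mathrm{Adv})$.*

*Proof.* Fresh noises and the terms $\eta$ always have slots of modulus at most $\nu/q$, where $\nu=C\ell Tn^3$. Fix a slot. Let $A_y$ be that slot of the mask of operand $y$, divided by $\sqrt{n/12}$. For each operand or output $x$, define
$$\mu_x=(w+1)\nu+\frac G2\sum_{\text{products }yy'\text{ in }x}\Big((|A_{y'}S|+5)\mu_y+(|A_yS|+5)\mu_{y'}\Big).$$
Suppose that $\mu_x<q/(2t)$ for all $x$ and all slots. By induction, using (1), $|\hat b|\le n/2$ and $tn\le5G/2$, we get $q|\hat v_x|\le\mu_x$. So nothing overflows.

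The numbers $\mu_x$ depend only on $s$ and the masks. We claim that these are indistinguishable from $s$ together with independent uniform masks, up to advantage $M\cdot\mathrm{Adv}$. In hybrid $h$, compute the first $h$ operands honestly and sample the later masks uniformly. Given a Ring-LWE challenge $(p_1,p')$, we generate $s$ and the rest of the keys ourselves, compute the first $h-1$ operands, and rerandomize the mask of operand $h$ by adding $p'$. The other component of operand $h$ is never needed. This produces hybrid $h$ or hybrid $h-1$, which proves the claim.

The $\mu_x$ can be approximated efficiently. It therefore suffices to show, for uniform masks, that $\mathbb P\{\mu_x\ge q/(4t)\}\le e^{-K}$.

Let $p=2\theta\ge1$ and write $\|\cdot\|_{(p)}$ for the $p$-th moment norm. Unrolling the recursion gives at most $(2w)^l$ paths of each length $l\le L$, and the masks along a path are distinct. For a small constant $\kappa$ we have $|AS|+5\le(|A|+\kappa)(|S|+5/\kappa)$. A uniform mask can be coupled to a continuous uniform element within $1/q$ in each coefficient. So Lemma A.1 gives
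$$\Big\|\prod_{i=1}^L(|A_iS|+5)\Big\|_{(p)}\le\big\||g_1|+2\kappa\big\|_{(p)}^L\,\big\||g_0|+6/\kappa\big\|_{(pL)}^L+1\le(1+\varepsilon)^L(\mathbb EY^\theta)^{1/p}.$$
The term $1$ covers the failure of the coupling, since the product never exceeds $(Cn)^L$. The last step uses $\|g_1\|_{(p)}\ge1/2$ and $pL\ge K\to\infty$. Each factor is at least one, so the bound also applies to shorter paths.

By Minkowski's inequality and Lemma A.3(2),
$$\|\mu_x\|_{(p)}\le(w+1)\nu(L+1)\big((1+\varepsilon)wG\sqrt\rho\big)^L\big(C\sqrt Ke^{-K}\big)^{1/p}\le\frac{q}{4tK}\big(C\sqrt Ke^{-K}\big)^{1/p}.$$
Markov's inequality completes the proof. ∎

## 7 Lower Bound

We return to repeated squaring in the unmodified scheme.

**Theorem 7.1.** *Assume (2) and (3), and fix $\varepsilon>0$. If $q\le K^{-2}(1+\varepsilon)^{-L}q^*$, then one of $v_0,\dots,v_L$ overflows with probability greater than $\delta$.*

*Proof.* If nothing overflows, then
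$$\|v_L\|_\infty<K^{-2}(1+\varepsilon)^{-L}D\sqrt Q.\tag{6}$$
Let $\kappa>0$ be a small constant depending on $\varepsilon$.

**Case 1: $L\le(1-\kappa)L_c$ and $Q=L!$.** By Lemmas 4.5 and 5.1, inequality (6) forces $g=o(1)$. So overflow has probability $1-o(1)>\delta$.

**Case 2: all other parameters.** Either $Q=\rho^L/n$, or $Q=L!$ and $(1-\kappa)L_c<L\le L_c$. In the latter situation $\theta\ge1$, so (4) applies. In both situations,
$$\rho^L/n\ge cQe^{-3\kappa L}/\sqrt K.\tag{7}$$

Put $\theta'=(1-\kappa)\theta$. The derivative bounds of Section 2.2 give $LJ(\theta')\le K-\kappa K/2$ and $\rho(\theta')\ge(1-\kappa)^2\rho$.

Consider the event of Lemma A.3(3) for $\theta'$. Add the condition that one further Gaussian, standing for $A_{L-1}$, has modulus at least one. The resulting event has probability at least
$$c\exp\big(-K+\kappa K/2-3\sqrt K\big)\ge100e^{-K}=50\delta/N.$$
By Lemma A.2, with probability at least $(1-o(1))\,50\delta/(1+50\delta)\ge3\delta/2$, the vector $(S,W,A_0,\dots,A_{L-1})$ of some slot is within $\omega$ of this event.

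In that slot, all coordinates have modulus at least $\sqrt\omega$. Hence $\tilde z_L=(1+o(1))|z_L|$ and $|z_L|^2\ge\frac12\rho(\theta')^Le^{-3\sqrt L}$. If $\mathcal G$ holds and nothing overflows, Lemma 4.2 gives $|y_L|\ge|z_L|/2$. By (7),
$$\|v_L\|_\infty^2\ge\frac{|\hat v_L|^2}{n^2}=\frac{D^2|y_L|^2}{n}\ge\frac{cD^2Q}{\sqrt K}(1-\kappa)^{2L}e^{-3\kappa L-3\sqrt L}.$$
For small $\kappa$ and large $n$, this contradicts (6). So overflow has probability at least $3\delta/2-\delta/n>\delta$. ∎

**Corollary 7.2.** *Assume (2) and (3). If $L=\Theta(\log n)$ and $q\le n^{O(1)}\cdot t\sigma G^L\sqrt{L!}$, then overflow has probability at least $n^{-O(1)}$.*

*Proof.* Take $\delta=n^{-B}$ for a large constant $B$. Then $\theta=\Omega(B)$. Since $\psi(1+\theta)>\ln\theta$, we have $Q\ge L!\,\theta^{2L}/n$. For large enough $B$, this exceeds $L!$ by any prescribed power of $n$, and Theorem 7.1 applies. ∎

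## 8 Conclusions and Open Problems

For repeated squaring in BFV, we have located the depth at which the noise stops being Gaussian and determined the modulus that the computation requires. The results are asymptotic and do not certify any concrete parameter set. Three questions remain.

1. Condition (3) requires the number of digits to be a large multiple of the depth. Do the masks equidistribute for the few large digits that many implementations use?
2. Can the rerandomization in Theorem 6.2 be removed?
3. Our lower bound concerns overflow, the standard criterion for choosing parameters. Overflowing noise could in principle wrap around to a correct decryption. Is this always unlikely?

## A Deviation Bounds

We use the following form of a theorem of Zaitsev [Zai87], combined with Strassen's coupling theorem. Consider a sum of independent mean-zero vectors in $\mathbb R^d$, each of Euclidean norm at most $\tau$. For every $\Delta>0$, the sum can be coupled with a centered Gaussian of the same covariance so that their distance exceeds $\Delta$ with probability at most $Cd^3\exp(-c\Delta/(d^3\tau))$. Here $C$ and $c$ are absolute constants.

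**Lemma A.1.** *Take at most $3n^{1/100}$ independent polynomials, each distributed as $s$, $e$ or $u_0$, and at most $3n^{1/100}$ slot indices. Their normalized slots can be coupled with independent standard complex Gaussians so that all differences are at most $n^{-1/4}$, except with probability $e^{-n^{1/5}}$.*

*Proof.* For one polynomial, the real and imaginary parts of these slots form a sum of $n$ independent vectors in dimension $d\le6n^{1/100}$. Each vector has norm at most $C\sqrt{d/n}$. By orthogonality of the Fourier basis, the covariance is half the identity. Apply Zaitsev's theorem to each polynomial and take a union bound. ∎

**Lemma A.2.** *For polynomials as in Lemma A.1, let $V_j$ be the vector of their normalized $j$-th slots. Let $B$ be a closed set of Gaussian measure $p\ge\exp(-n^{1/100})$. With probability at least $(1-o(1))Np/(1+Np)$, some $V_j$ is within $\ell_\infty$-distance $\omega$ of $B$.*

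*Proof.* Let $p(r)$ be the Gaussian measure of the $r$-neighborhood of $B$, and put $\Delta=n^{-1/4}$. Among the first $\lfloor n^{1/10}\rfloor$ multiples $r$ of $2\Delta$, one satisfies $p(r+2\Delta)\le(1+o(1))p(r)$, by the pigeonhole principle. Note that $r+\Delta\le\omega$.

Let $X$ count the $V_j$ within $r+\Delta$ of $B$. Lemma A.1 gives
$$\mathbb EX\ge(1-o(1))Np(r),\qquad\mathbb EX^2\le(1+o(1))\big(Np(r)+N^2p(r)^2\big).$$
Now use $\mathbb P\{X>0\}\ge(\mathbb EX)^2/\mathbb EX^2$ and $p(r)\ge p$. ∎

**Lemma A.3.** *Let $L\le n^{1/100}$, and let $\theta>0$ be any number with $\theta L\le2n^{1/100}$.*

1. *$\mathbb E(Y^\pm)^\theta=(1+o(1))\,\mathbb EY^\theta$.*
2. *$\mathbb E\big(Y/\rho(\theta)^L\big)^\theta\le C\sqrt{1+\theta L}\,e^{-LJ(\theta)}$.*
3. *If $\theta L\ge1$, then with probability at least $\frac12\exp(-LJ(\theta)-3\sqrt{\theta L})$ we have $Y\ge\rho(\theta)^Le^{-3\sqrt L}$ and $|g_i|\ge2\sqrt\omega$ for all $i$.*

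*Proof.* If $|g_i|\ge2\sqrt\omega$, a shift by $2\omega$ changes $|g_i|$ by a factor within $1\pm\sqrt\omega$. The opposite event has probability at most $4\omega$, and $\mathbb E|g_i|^p=\Gamma(1+p/2)\ge1/2$. So the shift changes the $p$-th moment by a factor within $(1\pm\sqrt\omega)^p(1\pm C\omega)$. The exponents in $Y^\theta$ sum to $4\theta L=o(\omega^{-1/2})$, which proves item 1.

Item 2 follows from $\Gamma(1+x)\le C\sqrt{1+x}\,(x/e)^x$.

For item 3, the event $|g_0|^2\ge\theta L$ has probability $e^{-\theta L}$. Tilt each of $|g_1|^2,\dots,|g_L|^2$ to the density $x^\theta e^{-x}/\Gamma(1+\theta)$. Under the tilt, $\sum_{i\ge1}\ln|g_i|^2$ has mean $L\psi(1+\theta)$ and variance $L\psi'(1+\theta)\le2L/(1+\theta)$.

Put $h=3\sqrt{L/(1+\theta)}$. With tilted probability at least $7/9-4\omega L\ge1/2$, the sum is within $h$ of its mean and all these $|g_i|$ are at least $2\sqrt\omega$. On this event, the original density is at least $\Gamma(1+\theta)^Le^{-\theta L\psi(1+\theta)-\theta h}$ times the tilted one. The claim follows because $h\le3\sqrt L$ and $\theta h\le3\sqrt{\theta L}$. ∎
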